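# Real moments of the logarithmic derivative of characteristic polynomials: exact formulas and all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the characteristic polynomial of a Haar matrix in $U(N)$, $SO(2N)$ or $USp(2N)$. Ge found the asymptotics of $\mathbb E|P'/P(1-a/N)|^K$ when $a\to0$ and $K$ exceeds $1$, $1$ or $3$ respectively. We remove both restrictions. For $K>0$ we give an exact series, valid for every $N$ and every radius less than one. We obtain explicit asymptotics, both for fixed $a$ and for $a\to0$, for every real $K$ at which the moment is finite. As a consequence we obtain a rapidly convergent series for the microscopic radial distribution of the zeros of $P'$ in $U(N)$.

## 1. Introduction

Let $U$ be Haar distributed and $P(z)=\det(I-zU)$. The convention $\det(z-U)$ gives the same law for $P'/P$. Throughout,
$$r=1-\frac aN\in(0,1),\qquad \mathcal M_K=N^{-K}\,\mathbb E\Big|\frac{P'}{P}(r)\Big|^K,\qquad W=-(1-r^2)\frac{P'}{P}(r).$$
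We use the following parameters, and put $\nu=d/2$.

| group | $d$ | $M$ | $\eta$ | $\kappa$ |
|---|---|---|---|---|
| $U(N)$ | 2 | $N$ | not used | 1 |
| $SO(2N)$ | 1 | $2N-1$ | $+1$ | 1 |
| $USp(2N)$ | 1 | $2N+1$ | $-1$ | 3 |

Thus $W$ takes values in $\mathbb R^d$. We call $SO(2N)$ and $USp(2N)$ the *real cases*.

### Known results

**The nanoscopic range, $a\to0$.** Ge [Ge] proved that
$$\mathcal M_K\sim A_K\,a^{\kappa-K}\qquad\text{for real }K>\kappa. \tag{1}$$
The constants for $U(N)$ and for the real cases are respectively
$$A_K=\frac{\Gamma(\frac{K-1}2)}{2\sqrt\pi\,\Gamma(\frac K2)},\qquad A_K=\frac{2}{\kappa\pi}\int_0^\infty\Big(\frac2{1+y^2}\Big)^Ky^{\kappa-1}dy .$$
This extended the integer moment results of Bailey et al. [B+] and Alvarez–Snaith [AS].

**The microscopic range, $a$ fixed.** Ge lists this range as unsolved even for general integer moments. For integer moments there are formulas from the ratios theorems [CS, MS] and multiple contour integrals [B+], analysed further by Baluyot, Conrey, Irfan and Snaith [BCIS]. For $U(N)$, a limiting random function is constructed in [CNN], and even integer moments of $P'$ are computed in [SW]. I know of no evaluation of non-integer moments. Snape [Sn, §1.2] records non-integer joint moments in this range as open.

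**Zeros of $P'$.** Mezzadri [Me] studied their limiting radial distribution on the scale $1/N$ and found its behaviour as $a\to\infty$. Dueñez et al. [D+] treated $a\to0$. The distribution itself is recorded as unknown in [Sn].

### New results

Define $t_j$ and $Q_{ij}$ by
$$\sum_{j\ge0}t_jz^j=\Big(\frac{r-z}{1-rz}\Big)^M,\qquad t_j=0\ \ (j<0),\qquad Q_{ij}=\delta_{ij}-\sum_{l\ge0}t_{i-l}t_{j-l}.$$
Write partitions in Frobenius notation $(\alpha|\beta)$, where $\alpha_1>\dots>\alpha_h\ge0$ and $\beta_1>\dots>\beta_h\ge0$. The size is $n=h+|\alpha|+|\beta|$. By Giambelli's formula, the number of standard tableaux of this shape is
$$f_{\alpha\beta}=n!\,\det\Big[\frac1{\alpha_i!\,\beta_j!\,(\alpha_i+\beta_j+1)}\Big]_{i,j\le h}.$$
Let $\mathrm{He}_n$ be the Hermite polynomials, with $\sum \mathrm{He}_n(x)s^n/n!=e^{sx-s^2/2}$. Our main tool is a closed form for the integer moments.

**Theorem 1.** Let $N\ge1$ and $0<r<1$. For $U(N)$,
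$$\mathbb E\,W^p\overline W^{\,q}=\sum_{\substack{\alpha,\beta,\gamma\\(\alpha|\beta)\vdash p,\ (\alpha|\gamma)\vdash q}}f_{\alpha\beta}f_{\alpha\gamma}\det[Q_{\beta_i\gamma_j}]. \tag{2}$$
In the real cases,
$$\mathbb E\,\mathrm{He}_n(W-\eta r)=\sum_{(\alpha|\beta)\vdash n}(-\eta)^h(-1)^{|\beta|}f_{\alpha\beta}\det[t_{\alpha_i-\beta_j}]. \tag{3}$$

Now put
$$g(K)=\nu^{-K/2}\frac{\Gamma(\nu+K/2)}{\Gamma(\nu)},\qquad c_{n,N}(a)=\sum_{j=0}^n(-1)^j\binom nj\frac{\mathbb E|W|^{2j}}{g(2j)} .$$
By Theorem 1, $c_{n,N}$ is an explicit polynomial in $r,t_0,t_1,\dots$ whose coefficients do not depend on $N$. Define $c_n(a)$ by substituting in this polynomial
$$r=1,\qquad t_j=[z^j]\exp\Big(-\frac a\nu\cdot\frac{1+z}{1-z}\Big).$$
Each $c_n(a)$ is an exponential polynomial, and $c_0=1$. For $U(N)$,
$$c_1=e^{-2a},\qquad c_2=(1-2a^2)e^{-2a},\qquad c_3=\big(1-2a^2-\tfrac43a^3+\tfrac23a^4\big)e^{-2a}.$$
In the real cases, $c_1=(2-4\eta a)e^{-2a}-1$.

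**Theorem 2.** The following hold for each of the three groups.

(a) For all $N\ge1$, $0<r<1$ and real $K>0$,
$$\mathbb E\Big|\frac{P'}P(r)\Big|^K=\frac{g(K)}{(1-r^2)^K}\sum_{n\ge0}(-1)^n\binom{K/2}{n}c_{n,N}(a). \tag{4}$$
The $c_{n,N}(a)$ are bounded by an absolute constant, so the series converges absolutely, uniformly in $N$ and $r$.

(b) For every real $K>-d$, locally uniformly in $a\in(0,\infty)$,
$$\lim_{N\to\infty}\mathcal M_K=\frac{g(K)}{(2a)^K}\sum_{n\ge0}(-1)^n\binom{K/2}{n}c_n(a)>0 .$$
Moreover $c_n(a)=O_j(n^{-j})$ for every $j$, locally uniformly in $a$.

(c) If $K\le-d$ and $N\ge3$, then $\mathcal M_K=\infty$.

**Theorem 3.** For $U(N)$ and every $a>0$,
$$\lim_{N\to\infty}\frac1N\,\mathbb E\,\#\Big\{\zeta:\ P'(\zeta)=0,\ |\zeta|\ge1-\frac aN\Big\}=1-\frac1a-\frac12\sum_{n\ge1}\frac{c_n'(a)}n .$$
The terms decay faster than any power of $n$. The limit is $C^\infty$ on $(0,\infty)$, with density $a^{-2}-\frac12\sum_{n\ge1} c_n''(a)/n$.

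The last theorem supplies every finite moment not covered by (1).

**Theorem 4.** Let $N\to\infty$ and $a\to0$, at any rate.

(a) For $U(N)$, put $C_K=2^{-K}\Gamma(\frac{1-K}2)\big/\big(\sqrt\pi\,\Gamma(1-\frac K2)\big)$. Then
$$\mathcal M_K=\begin{cases}C_K+o(1),&-2<K\le0,\\ C_K+(A_K+o(1))\,a^{1-K},&0<K<1,\\ \frac1\pi\log\frac8a+o(1),&K=1.\end{cases}$$

(b) For $SO(2N)$, $\mathcal M_K\to1$ when $-1<K<1$, and $\mathcal M_1\to3$.

(c) For $USp(2N)$, $\mathcal M_K\to1$ when $-1<K<3$, and $\mathcal M_3\to4/3$.

The constant $C_K$ is the one suggested by the known Cauchy law on the unit circle [AW, NN].

## 2. Integer moments and Gaussian tails

For $\phi=\sum\phi_kz^k$ analytic near the unit circle, let $\tilde\phi(z)=\phi(1/z)$. Let $T(\phi)=(\phi_{i-j})_{i,j\ge0}$ and $H(\phi)=(\phi_{i+j+1})_{i,j\ge0}$ act on the Hardy space $H^2$. Then $H(\phi)$ is trace class, and we have the standard identities
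$$T(\phi\chi)=T(\phi)T(\chi)+H(\phi)H(\tilde\chi),\qquad H(\phi\chi)=T(\phi)H(\chi)+H(\phi)T(\tilde\chi). \tag{5}$$

In the real cases we use an identity of Basor and Ehrhardt [BE, Propositions 3.3 and 4.1, cases III and IV], written as a group average by Weyl's formula. If $\sum_{k\ge1}p_kz^k$ is analytic near the closed unit disc and $\psi$ is its exponential, then
$$\mathbb E\det\psi(U)=\exp\Big(\frac12\sum_{k\ge1} kp_k^2+\eta\sum_{k\ge1} p_{2k}\Big)\det\big(I+\eta H(z^{-M}\tilde\psi/\psi)\big). \tag{6}$$

### Proof of Theorem 1

Put
$$m(z)=\frac{r-z}{1-rz},\qquad w(z)=r-m(z)=\frac{(1-r^2)z}{1-rz}.$$
Then $W=\operatorname{Tr}w(U)$. Let $\psi_s=e^{sw}$ and $R_s=T(\psi_{-s})H(\psi_s)$.

*Step 1: Fredholm determinants.* For $U(N)$ we use the factorisation from the Basor–Widom proof [BW] of the Borodin–Okounkov identity. By Heine's formula, $\mathbb Ee^{sW+s'\overline W}$ is the leading $N\times N$ minor of
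$$T(\psi_s\tilde\psi_{s'})=T(\psi_s)\,(I+R_sR_{s'}^{\mathsf T})\,T(\psi_{s'})^{\mathsf T}.$$
The matrix $T(\psi_s)$ is lower triangular with unit diagonal. Hence
$$\mathbb Ee^{sW+s'\overline W}=\det\Big(I+\big(I-T(z^N)T(z^N)^{\mathsf T}\big)R_sR_{s'}^{\mathsf T}\Big). \tag{7}$$

In the real cases apply (6) with $p_k=s(1-r^2)r^{k-1}$. Then $\sum kp_k^2=s^2$ and $\sum p_{2k}=rs$. By (5),
$$H(z^{-M}\tilde\psi_s\psi_{-s})=H(\psi_{-s})T(z^M)T(\psi_s).$$
Permuting the factors cyclically gives
$$\mathbb Ee^{s(W-\eta r)-s^2/2}=\det\big(I+\eta R_{-s}T(z^M)\big). \tag{8}$$

*Step 2: a Möbius change of basis.* The operator
$$Vf=\frac{\sqrt{1-r^2}}{1-rz}\,f\circ m$$
is a unitary involution of $L^2$ of the circle. It preserves $H^2$ and has a real matrix, so $V^{\mathsf T}=V$. Since $m(1/z)=1/m(z)$, it anticommutes with the flip $Jf(z)=z^{-1}f(1/z)$. As $H(\phi)f$ is the projection of $\phi Jf$ onto $H^2$, we get
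$$VT(\phi)V=T(\phi\circ m),\qquad VH(\phi)V=-H(\phi\circ m). \tag{9}$$
(Compare Böttcher's determinant identity on model spaces [Bö].)

Since $w\circ m=r-z$, we have $VR_sV=-T(e^{sz})H(e^{-sz})$. The entries of this matrix have generating function
$$-e^{sx}\,\frac{e^{-sx}-e^{-sy}}{x-y}=\frac{e^{s(x-y)}-1}{x-y}.$$
Therefore $VR_sV=B_s\Sigma$, where
$$(B_s)_{ij}=\frac{s^{i+j+1}}{i!\,j!\,(i+j+1)},\qquad \Sigma=\operatorname{diag}\big((-1)^j\big).$$
Note that $B_{-s}\Sigma=-\Sigma B_s$. Also $Q=I-T(m^M)T(m^M)^{\mathsf T}$ is an orthogonal projection. After conjugation by $V$, the right sides of (7) and (8) become
$$\det(I+QB_sB_{s'})\qquad\text{and}\qquad\det\big(I-\eta\,\Sigma B_sT(m^M)\big).$$

*Step 3: expansion.* Expand each determinant as a sum of principal minors and apply the Cauchy–Binet formula. The sums converge absolutely, because $\sum_{i,j}|(B_s)_{ij}|<\infty$ and minors of contractions have modulus at most $1$. The minor of $B_s$ with rows $\alpha$ and columns $\beta$ equals $f_{\alpha\beta}s^n/n!$, where $(\alpha|\beta)\vdash n$. Comparing coefficients gives (2) and (3). ∎

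As $r\to0$, (2) reduces to Rains's formula for $\mathbb E|\operatorname{Tr}U|^{2n}$ [Ra].

**Lemma 5.** For each $\lambda<1$, $\mathbb E\exp(\lambda\nu|W|^2)$ is bounded uniformly in $N$ and $r$.

*Proof.* Take $p=q=n$ in (2). For fixed $\alpha$, the sum is the quadratic form of the projection $\wedge^hQ$ at the vector $(f_{\alpha\beta})_{\beta:(\alpha|\beta)\vdash n}$. Hence
$$\mathbb E|W|^{2n}\le\sum_{(\alpha|\beta)\vdash n}f_{\alpha\beta}^2=n!.$$
This settles $U(N)$.

In the real cases let $s$ be real. By (9), the trace norm satisfies
$$\|H(z^{-M}\tilde\psi_s\psi_{-s})\|_1\le\|H(\tilde\psi_s\psi_{-s})\|_1=\|H(e^{s(z-1/z)})\|_1 .$$
The right side depends only on $s$ and is locally bounded. It is subadditive in $s$ by (5), because the symbol has modulus one. So it is $O(1+|s|)$. Using $|\det(I+X)|\le e^{\|X\|_1}$ in (6) gives
$$\mathbb Ee^{sW}\le e^{s^2/2+C(1+|s|)}.$$
Hence $\mathbb P(|W|>x)\le2e^{-x^2/2+C(1+x)}$, which suffices. ∎

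## 3. Proof of Theorem 2(a)

Let $\ell_n$ be the normalised Laguerre polynomial
$$\ell_n(y)=\frac{L_n^{(\nu-1)}(y)}{L_n^{(\nu-1)}(0)}=\sum_{j=0}^n(-1)^j\binom nj\frac{\Gamma(\nu)\,y^j}{\Gamma(\nu+j)} .$$
Then $c_{n,N}=\mathbb E\,\ell_n(\nu|W|^2)$. We claim that, uniformly in $n$,
$$|\ell_n(y)|\ll e^{2y/3}\qquad(y\ge0). \tag{10}$$

For $\nu=1$ this follows from the classical bound $|L_n(y)|\le e^{y/2}$ [AbS, §22.14].

For $\nu=1/2$, put
$$v(x)=e^{-x^2/4}\ell_n(x^2/2)=e^{-x^2/4}\,\mathrm{He}_{2n}(x)/\mathrm{He}_{2n}(0).$$
Then $v''+qv=0$ with $q=2n+\frac12-\frac{x^2}4$, and $v(0)=1$, $v'(0)=0$. For $x\ge0$, the function $v'^2+qv^2$ has derivative $q'v^2\le0$. So $v^2\le q(0)/q(x)\le2$ when $x^2\le4n$. When $x^2>4n$, Cramér's inequality $|\mathrm{He}_k(x)|\ll\sqrt{k!}\,e^{x^2/4}$ [AbS, §22.14] gives
$$|v|\ll(1+n)^{1/4}\ll(1+|x|)^{1/2}.$$
This proves (10). By Lemma 5, the $c_{n,N}$ are uniformly bounded.

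For $k>0$, Rodrigues' formula gives
$$\int_0^\infty y^{k+\nu-1}e^{-y}L_n^{(\nu-1)}(y)\,dy=(-1)^n\binom kn\Gamma(k+\nu).$$
So the orthogonal expansion of $y^k$ in $L^2(y^{\nu-1}e^{-y}dy)$ is
$$y^k=\frac{\Gamma(\nu+k)}{\Gamma(\nu)}\sum_{n\ge0}(-1)^n\binom kn\ell_n(y).$$
Since $\binom kn=O(n^{-1-k})$, the series converges locally uniformly by (10). The identity therefore holds pointwise. Put $y=\nu|W|^2$ and $k=K/2$. By (10) and Lemma 5 we may take expectations term by term, which gives (4). ∎

## 4. The microscopic range

Let $\theta_1,\dots,\theta_N$ be the eigenangles in random order. In the real cases we take one from each conjugate pair, in $[0,\pi]$.

**Lemma 6.** Fix $A>0$ and an integer $l\ge1$. For $N>\max(l,2A)$, $0<a\le A$ and $\xi\in\mathbb R^d$,
$$|\mathbb Ee^{i\xi\cdot W}|\ll_{A,l}(1+a^2|\xi|)^{-l/14}.$$

*Proof.* We may assume $a^2|\xi|\ge1$. In $L^2([-\pi,\pi],d\theta/2\pi)$ consider the span of the $M$ functions $e^{ik\theta}$, $k=-\frac{M-1}2,\dots,\frac{M-1}2$. Let $\mathcal V$ be this span for $U(N)$, its even part for $SO(2N)$, and its odd part for $USp(2N)$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$.

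By the formulas of Weyl and Andréief,
$$\mathbb Ee^{i\xi\cdot W}=\det(\Pi f|_{\mathcal V}),$$
where $f(\theta)=e^{i\xi\cdot w(e^{i\theta})}$ for $U(N)$ and $f(\theta)=e^{2i\xi\operatorname{Re}w(e^{i\theta})}$ in the real cases.

Put $e_j(\theta)=M^{-1/2}\sum_ke^{ik(\theta-2\pi j/M)}$. For $1\le j\le l$, let $u_j=e_j$ for $U(N)$, and $u_j=(e_j+\eta e_{-j})/\sqrt2$ otherwise. These vectors are orthonormal in $\mathcal V$. Complete them to an orthonormal basis. Since $|f|=1$, Hadamard's inequality gives
$$|\det(\Pi f|_{\mathcal V})|\le\prod_{j\le l}\|\Pi(fu_j)\|.$$

Fix $u=u_j$ and $L\ge1$. The usual bounds for the Dirichlet kernel give
$$|u|\ll N^{1/2},\qquad |u'|\ll N^{3/2},\qquad\|u\mathbf 1_{|\theta|>L/N}\|\ll_l L^{-1/2}.$$

On $|\theta|\le\min(\pi,L/N)$, change variables by $m(e^{i\theta})=-e^{i\varphi}$. Then
$$\frac{d\theta}{d\varphi}=\frac{|1-re^{i\theta}|^2}{1-r^2}\ll_A\frac{L^2}{aN},$$
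and this derivative is monotone on each side of $0$. So for $|k|\le M/2$, the function $ue^{-ik\theta}\,d\theta/d\varphi$ has supremum and total variation $O(N^{-1/2}L^3/a)$.

Up to a unimodular constant, $f=e^{i\lambda\cos(\varphi-\varphi_0)}$ with $\lambda=|\xi|/\nu$. By van der Corput's lemma, its integral in $\varphi$ over any interval of length at most $2\pi$ is $O(|\xi|^{-1/2})$.

Integrating by parts, each of the $M$ inner products of $fu\mathbf 1_{|\theta|\le L/N}$ with the $e^{ik\theta}$ is $O(N^{-1/2}L^3a^{-1}|\xi|^{-1/2})$. Hence
$$\|\Pi(fu)\|\ll L^{-1/2}+L^3(a^2|\xi|)^{-1/2}.$$
Take $L=(a^2|\xi|)^{1/7}$. ∎

By Fourier inversion, for every $j$, for $a\le A$ and for $N\ge N_0(j,A)$, the variable $W$ has a compactly supported density $p$ on $\mathbb R^d$ with
$$\|p\|_{C^j}\ll_{j,A}a^{-2d-2j}. \tag{11}$$

### Proof of Theorem 2(b)

Restrict $a$ to a compact interval in $(0,\infty)$ and fix $j$. Let $B$ be the unit ball centred at $x\in\mathbb R^d$. Lemma 5 gives $\|p\|_{L^1(B)}\ll e^{-0.9\nu|x|^2}$. If $j'$ is large enough in terms of $j$, the Gagliardo–Nirenberg inequality and (11) give, for large $N$,
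$$\|p\|_{C^{2j}(B)}\ll\|p\|_{L^1(B)}^{9/10}\,\|p\|_{C^{j'}(B)}^{1/10}\ll e^{-0.81\nu|x|^2}.$$

The function $\ell_n(\nu|x|^2)$ is an eigenfunction of $\mathcal L=\Delta-2\nu\,x\cdot\nabla$ with eigenvalue $-4\nu n$. Integrate by parts and use (10). Since $0.81>2/3$,
$$(4\nu n)^j|c_{n,N}|=\Big|\int\ell_n(\nu|x|^2)\,(\mathcal L^*)^jp(x)\,dx\Big|\ll_j1\qquad(N\ge N_0(j)). \tag{12}$$

For large $N$, the left side of (4) is analytic in $\operatorname{Re}K>-d$, because $p$ is bounded. So is the right side, by (12) with $j=2$ and the locally uniform bound $\binom kn=O(n^{-1-\operatorname{Re}k})$. Hence (4) holds on this half-plane for large $N$.

Next,
$$m(z)^M=\Big(1-\frac aN\cdot\frac{1+z}{1-rz}\Big)^M\longrightarrow\exp\Big(-\frac a\nu\cdot\frac{1+z}{1-z}\Big), \tag{13}$$
uniformly for $|z|\le\frac12$ and $a$ in compact subsets of $\mathbb C$. So the polynomials $c_{n,N}(a)$ converge to $c_n(a)$ locally uniformly in $\mathbb C$. The bound (12) passes to $c_n(a)$, and dominated convergence in (4) gives the stated limit.

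The limit is positive because the laws of $W$ are tight and have uniformly bounded densities. ∎

### Proof of Theorem 2(c)

Let $n\in\{N,2N\}$ be the matrix size. By continuity there is $\omega\in(0,2\pi/n)$ with $\sin(n\omega/2)/\sin(\omega/2)=nr$. Choose eigenvalues $z_1,\dots,z_n$ with
$$m(z_j)=e^{i\omega(j-(n+1)/2)}.$$
Then $W=nr-\sum m(z_j)=0$.

These eigenvalues are distinct and closed under conjugation, and they avoid $\pm1$ when $n$ is even. So the Weyl density is positive at this configuration. The map $(\theta_j)\mapsto W$ has rank $d$ there; for $d=2$ this holds because three distinct points of a circle cannot all have parallel tangents. Hence near $0$ the law of $W$ dominates a positive multiple of Lebesgue measure on $\mathbb R^d$. ∎

## 5. Proof of Theorem 3

We first show that every derivative of $c_n(a)$ decays faster than any power of $n$, uniformly on each compact interval $I\subset(0,\infty)$.

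For large $N$, the function
$$W=-\Big(2a-\frac{a^2}N\Big)\frac1N\,\frac{P'}{P}\Big(1-\frac aN\Big)$$
is holomorphic in $a$ on a fixed complex neighbourhood of $I$, on which $N(1-|1-a/N|)\asymp1$. By rotation invariance and Lemma 5, each of its moments is uniformly bounded there. By Cauchy's formula, the same holds on $I$ for each $a$-derivative of $W$.

The $i$-th derivative of $L_n$ is $\pm L^{(i)}_{n-i}$, which is bounded by $\binom nie^{y/2}$ for $y\ge0$ [AbS, §22.14]. Differentiate $c_{n,N}=\mathbb EL_n(|W|^2)$ and apply Hölder's inequality and Lemma 5. This gives $\|c_{n,N}\|_{C^i(I)}\ll_i n^i$. By (13), the same bound holds for $c_n$. The interpolation inequality
$$\|c_n\|_{C^i(I)}\ll\|c_n\|_{C^0(I)}^{1/2}\|c_n\|_{C^{2i}(I)}^{1/2}$$
and Theorem 2(b) now give the required decay.

The zeros $\zeta_1,\dots,\zeta_{N-1}$ of $P'$ lie in the closed unit disc, and the leading coefficient of $P'$ has modulus $N$. Put $s_j=-N\log|\zeta_j|$. For the rest of this proof evaluate $W$ at $r=e^{-a/N}$, so that $N(1-r)\to a$. Jensen's formula and rotation invariance give
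$$\Lambda_N(a):=\frac1N\,\mathbb E\sum_j\min(a,s_j)=\log\big(N(1-r^2)\big)-\mathbb E\log|W|.$$

For large $N$, (4) holds in a complex neighbourhood of $K=0$. Differentiating at $K=0$ gives
$$\mathbb E\log|W|=-\frac{\gamma_0}2-\frac12\sum_{n\ge1}\frac{c_{n,N}(N(1-r))}n,$$
where $\gamma_0$ is Euler's constant. By (12) and (13),
$$\Lambda_N(a)\to\Lambda(a):=\log(2a)+\frac{\gamma_0}2+\frac12\sum_{n\ge1}\frac{c_n(a)}n .$$

By the first part of the proof, $\Lambda$ is smooth and may be differentiated term by term. The $\Lambda_N$ are concave, so their right derivatives $N^{-1}\mathbb E\#\{j:s_j>a\}$ converge locally uniformly to $\Lambda'(a)$. Since $-N\log(1-a/N)\to a$, the limit in the theorem is $1-\Lambda'(a)$. ∎

## 6. The nanoscopic range

### 6.1. Small values

**Lemma 7.** For each $\varepsilon>0$, uniformly for small $a$, large $N$ and $0<\delta<1/10$,
$$\mathbb P\big(|P'/P(r)|\le\delta N\big)\ll_\varepsilon\delta^{d-\varepsilon}.$$
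In particular, $|P'/(NP)(r)|^K$ is uniformly integrable for $-d<K<0$.

*Proof.* Call the event $E$. It implies $|W|\le2a\delta$, so (11) gives $\mathbb P(E)\ll(\delta/a)^d$. This suffices when $a>\delta^{\varepsilon/d}$. For the remaining $a$ it is enough to prove
$$\mathbb P(E)\ll\delta^d+\exp(-ca^{-1/10}). \tag{14}$$

Put $x_j=N\tan(\theta_j/2)$ and $b=N(1-r)/(1+r)\asymp a$. Let $Z_b=\sum_{j\le N}(b-ix_j)^{-1}$ for $U(N)$, and let $Z_b$ be the real part of this sum in the real cases. Direct calculation gives
$$-\frac{P'}{NP}(r)=\frac{2}{\nu(1+r)^2}\Big(Z_b-\frac{1+r}2\Big).$$
So on $E$ we have $|Z_b-\frac{1+r}2|\le2\delta$, and in particular $|Z_b-1|<\frac12$.

Let $R=b^{-1/20}$. By Lemma 5 at radius $(N-1)/(N+1)$, we have $|Z_1|\le R$ outside an event of probability $O(e^{-cR^2})$. Assume from now on that $E$ holds and $|Z_1|\le R$.

*Locating $d$ eigenvalues.* We have $\sum(1+x_j^2)^{-1}\le R$. Comparing term by term with $Z_1$, for $0<y\le1$,
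$$\sum_{|x_j|>y}\frac b{b^2+x_j^2}\le\frac{2Rb}{y^2},\qquad\text{and for }U(N),\quad\Big|\sum_{|x_j|>y}\frac{x_j}{b^2+x_j^2}\Big|\le\frac{3R}y. \tag{15}$$
Since $\operatorname{Re}Z_b<\frac32$, every $|x_j|$ is at least $\sqrt b/2$. Since $\operatorname{Re}Z_b>\frac12$, the first bound in (15) shows that some $|x_j|\le b^{2/5}$.

For $U(N)$, this point contributes at least $\frac12b^{-2/5}$ in modulus to $\operatorname{Im}Z_b$. The points with $|x_j|>b^{1/3}$ contribute at most $3b^{-23/60}=o(b^{-2/5})$. As $|\operatorname{Im}Z_b|<\frac12$, there must be a point of the opposite sign with modulus at most $b^{1/3}$.

Let $X=[\sqrt b/2,\,b^{1/3}]$. After one of at most $N^d$ relabellings, $x_1\in X$, and also $x_2\in-X$ if $d=2$.

*Varying these eigenvalues.* Fix the other points, and consider the map $(x_1,\dots,x_d)\mapsto Z_b$ on this region.

For $d=1$, its derivative has modulus $2bx_1/(b^2+x_1^2)^2\gg b/x_1^3\ge1$. For $d=2$, its Jacobian has modulus
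$$\frac{2b\,|x_1-x_2|\,|b^2+x_1x_2|}{(b^2+x_1^2)^2(b^2+x_2^2)^2}\gg\frac{b\,|x_1-x_2|}{|x_1x_2|^3}\ge1 .$$
The map is also injective. For $d=2$, this is because the points $(b-ix)^{-1}$ lie on a circle, and a chord that is not a diameter is determined by its midpoint. A diameter would require $x_1x_2=-b^2$, which is excluded.

Hence the admissible $(\theta_1,\dots,\theta_d)$ lie in a subset of $[-2/N,2/N]^d$ of measure $O((\delta/N)^d)$.

*Bounding the density.* Let $\rho$ be the joint probability density of the angles, extended evenly in the real cases. It is a nonnegative trigonometric polynomial of degree at most $2N$ in each variable. Its $d$-dimensional marginal is $O(1)$, because the $d$-point correlation function is $O(N^d)$.

Such polynomials are reproduced by a de la Vallée Poussin kernel of size $O(k_N)$, where $k_N(\theta)=N(1+N|\theta|)^{-2}$ on $[-\pi,\pi]$. Therefore
$$\sup_{|\theta_1|,\dots,|\theta_d|\le2/N}\rho\ \ll\int\rho\,\prod_{i\le d}k_N(\theta_i)\,d\theta_i .$$
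The integral of the right side over the remaining angles is $O(1)$. So each relabelling contributes probability $O((\delta/N)^d)$. This proves (14). ∎

### 6.2. Proof of Theorem 4(a)

Put
$$F(z)=\frac1N\sum_j\frac{1+ze^{i\theta_j}}{1-ze^{i\theta_j}},\qquad F=F(r).$$
Then $\operatorname{Re}F>0$ and $\mathcal M_K=(2r)^{-K}\mathbb E|F-1|^K$. Also $W=a'(F-1)$, where $a'=a(1+r)/(2r)\sim a$. Except where Lemma 7 is used, all limits below hold as $a\to0$ with $N\ge1$ varying arbitrarily.

By rotation invariance and the mean value property,
$$\mathbb E\,u(F)=u(1)\quad\text{for every $u$ harmonic on the right half-plane.} \tag{16}$$
We use this as in the classical proofs of the Kolmogorov and Zygmund inequalities for conjugate functions.

**The law of $F$.** For $\lambda>0$, the function $\Psi_\lambda(z)=(F(z)-\lambda)/(F(z)+\lambda)$ is a Blaschke product of degree at most $N$. For a single factor $\beta$ with zero $z_0$, the mean of $1-|\beta|^2$ on $|z|=r$ is
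$$\frac{(1-r^2)(1-|z_0|^2)}{1-r^2|z_0|^2}\le1-r^2.$$
Using $1-\prod|\beta|^2\le\sum(1-|\beta|^2)$, we get
$$\mathbb E\frac{4\lambda\operatorname{Re}F}{|F+\lambda|^2}=\mathbb E\big(1-|\Psi_\lambda(r)|^2\big)\le2a. \tag{17}$$

So $|\Psi_1(r)|\to1$ in probability. By (16), $\mathbb E\Psi_1(r)^n=0$ for $n\ge1$. Hence $\Psi_1(r)$ tends in law to the uniform distribution on the circle. Equivalently, $F\to i\mathcal C$ in law, with $\mathcal C$ standard Cauchy.

For $K<1$, a beta integral gives $\mathbb E(1+\mathcal C^2)^{K/2}=2^KC_K$. Lemma 7 now settles $-2<K\le0$.

**A tilted law.** By (16), $\widetilde{\mathbb P}=\operatorname{Re}F\cdot\mathbb P$ is a probability measure. Taking $\lambda=t/a$ in (17) gives
$$\widetilde{\mathbb P}(|aF|\le t)\le2t. \tag{18}$$

On $|z|\le\frac12$ we have $m(z)^N=1-a\frac{1+z}{1-z}+O(a^2)$. Therefore
$$\sum_{i,j} Q_{ij}x^iy^j=\frac{1-m(x)^Nm(y)^N}{1-xy}=\frac{2a}{(1-x)(1-y)}+O(a^2),$$
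so $Q_{ij}=2a+O_{i,j}(a^2)$. To first order, only hooks ($h=1$) contribute to (2). Put $\omega(x)=2/(1-ix)$. For $p+q\ge2$, Vandermonde's identity and a residue calculation give
$$\mathbb EW^p\overline W^{\,q}=2a\binom{p+q-2}{p-1}+O(a^2)=\frac a{2\pi}\int_{\mathbb R}\omega^p\,\overline\omega^{\,q}\,dx+O(a^2).$$
Here the main terms vanish if $pq=0$.

Now $\operatorname{Re}F=1+\operatorname{Re}W/a'$, and $\operatorname{Re}\omega/(2\pi)$ is the Cauchy density. Since $\omega$ is bounded, the method of moments shows that under $\widetilde{\mathbb P}$,
$$aF\to\omega(\mathcal C)=2e^{i\Phi}\cos\Phi\quad\text{in law and in all moments,} \tag{19}$$
where $\Phi$ is uniform on $(-\pi/2,\pi/2)$.

**The case $0<K<1$.** Let $u$ be the Poisson integral, on the right half-plane, of $\chi(y)=(1+y^2)^{K/2}$. Then $u(1)=2^KC_K$. Put
$$D(\zeta)=\frac{|\zeta-1|^K-u(\zeta)}{\operatorname{Re}\zeta}.$$
By (16), $\mathbb E|F-1|^K=2^KC_K+\widetilde{\mathbb E}D(F)$.

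We claim that $|D(\zeta)|\ll|\zeta|^{K-1}$. Write $\zeta=x+iy$ and $Y=1+|y|$. If $x\ge Y/2$, both terms in the numerator are $O(x^K)$, and $x\asymp|\zeta|$. If $x<Y/2$, then $|\zeta-1|^K-\chi(y)=O(xY^{K-1})$, and
$$u(\zeta)-\chi(y)=\frac x\pi\int_0^\infty\frac{\chi(y+t)+\chi(y-t)-2\chi(y)}{x^2+t^2}\,dt=O(xY^{K-1}).$$
The last bound holds because the second difference is $O(t^2Y^{K-2})$ for $t\le Y/2$ and $O(t^K)$ otherwise. Since $Y\gg|\zeta|$ in this case, the claim follows.

The function $a^Ku(v/a)$ is the Poisson integral of $(a^2+y^2)^{K/2}$. It converges uniformly to the Poisson integral of $|y|^K$, which is $\operatorname{Re}(v^K)/\cos(\pi K/2)$. Hence, locally uniformly in $\operatorname{Re}v>0$,
$$a^{K-1}D(v/a)\to\frac{|v|^K-\operatorname{Re}(v^K)/\cos(\pi K/2)}{\operatorname{Re}v}.$$
By the claim and (18), $a^{K-1}D(F)$ is uniformly integrable under $\widetilde{\mathbb P}$. So (19) gives
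$$a^{K-1}\,\widetilde{\mathbb E}D(F)\to\frac{2^{K-1}}\pi\int_{-\pi/2}^{\pi/2}\cos^{K-2}\phi\,\Big(1-\frac{\cos K\phi}{\cos(\pi K/2)}\Big)d\phi .$$

The integral is analytic in $K$ for $0<\operatorname{Re}K<3$, $K\ne1$. For $1<K<3$, the term $\cos^{K-2}\phi\cos K\phi$ integrates to zero, since it has antiderivative $\cos^{K-1}\phi\,\sin((K-1)\phi)/(K-1)$. The remaining beta integral equals $2\pi A_K$. By analytic continuation, the limit is $2^KA_K$ for $0<K<1$ as well. Since $r^{-K}=1+O(a)$, this case is proved.

**The case $K=1$.** Apply (16) to $u(\zeta)=\operatorname{Re}(\zeta\log\zeta)$. This gives
$$\mathbb E|F|=\widetilde{\mathbb E}\Big[\frac2\pi\log|F|+k(\arg F)\Big],\qquad k(\phi)=\frac{1-\frac2\pi\phi\sin\phi}{\cos\phi}.$$
The function $k$ is bounded and continuous on $(-\pi/2,\pi/2)$. From
$$\int_0^{\pi/2}(\sec\phi-\tan\phi)\,d\phi=\log2,\qquad\int_0^{\pi/2}t\cot t\,dt=\frac\pi2\log2,$$
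we get $\mathbb Ek(\Phi)=\frac4\pi\log2$. Also $\mathbb E\log(2\cos\Phi)=0$. By (18) and (19),
$$\mathbb E|F|=\frac2\pi\log\frac4a+o(1).$$
The function $|\zeta-1|-|\zeta|$ is bounded and continuous, so
$$\mathbb E\big(|F-1|-|F|\big)\to\mathbb E\big(\sqrt{1+\mathcal C^2}-|\mathcal C|\big)=\frac2\pi\log2 .$$
Adding these and dividing by $2r$ gives $\mathcal M_1=\frac1\pi\log\frac8a+o(1)$. ∎

### 6.3. Proof of Theorem 4(b) and (c)

In the real cases, $rP'(r)/(NP(r))=1-S$, where
$$aS=\sum_{j\le N}\sigma(\theta_j),\qquad \sigma(\theta)=\frac aN\cdot\frac{1-r^2}{|1-re^{i\theta}|^2}.$$
The angles form a determinantal process on $[0,\pi]$ with one-point function
$$\rho_1(\theta)=\frac1{2\pi}\Big(M+\eta\frac{\sin M\theta}{\sin\theta}\Big).$$
By Hadamard's inequality, its correlation functions are bounded by products of $\rho_1$.

Substitute $\theta=ay/N$. Uniformly in $y$,
$$\sigma\ll\frac1{1+y^2},\qquad \frac{\rho_1}N\ll\min\big(1,(ay)^{\kappa-1}\big).$$
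For fixed $y>0$,
$$\sigma\to\frac2{1+y^2},\qquad\frac{\rho_1}N\sim\frac2{\kappa\pi}(ay)^{\kappa-1}.$$
It follows that
$$\int \sigma^\kappa\rho_1\sim A_\kappa a^\kappa,\qquad\int \sigma^n\rho_1\ll_n a^{(\kappa+1)/2}\quad(n\ge1),\qquad\int\min(1,\sigma/a)\,\rho_1\ll\sqrt a .$$
Here $A_1=2$ for $SO(2N)$ and $A_3=1/3$ for $USp(2N)$.

The third estimate gives $\mathbb E\min(1,S)\to0$, so $S\to0$ in probability. In the expansion of $\mathbb E(aS)^\kappa$, the terms involving at least two distinct angles total $O(a^{\kappa+1})$, by the second estimate. The first estimate then gives $\mathbb ES^\kappa\to A_\kappa$.

Thus $|1-S|^K$ is uniformly integrable for $0\le K<\kappa$. By Lemma 7 it is also uniformly integrable for $-1<K<0$. So $\mathcal M_K\to1$ for $-1<K<\kappa$.

Finally, $|1-S|^\kappa-S^\kappa=O(1+S^{\kappa-1})$ is uniformly integrable and tends to $1$ in probability. Hence $\mathcal M_\kappa\to1+A_\kappa$, which is $3$ for $SO(2N)$ and $4/3$ for $USp(2N)$. ∎
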